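\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}

\title{Proportional Makespan Approximation from a Cheapest Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman, Garg, Narayan, and Ponitka proved that jobs can be scheduled on unrelated machines, with payments, so that the outcome is proportional and the makespan is within a factor $3/2$ of the optimum. They also showed that this factor cannot be improved. We give a simpler, self-contained proof. Starting from an optimal schedule, pair up machines so that exchanging bundles within the pairs is as cheap as possible. Then send each bundle to its owner's partner, unless that bundle alone would overload the partner. This single rule replaces the swap-and-merge procedure of the original proof. Both fairness and the makespan bound follow in a few lines from the minimality of the pairing.
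\end{abstract}

\section{Introduction}

Suppose that $n$ indivisible jobs must be divided among $m$ machines, and that machine $i$ needs time $c_{i,j}$ to run job $j$. The \emph{load} of a machine is the time it needs for all the jobs it receives, and the \emph{makespan} is the largest load. When the machines are agents who dislike work, a schedule should also be fair, and payments can be used to make it so.

How much makespan this costs depends on the notion of fairness. Envy-freeness can force a loss of a factor $\Omega(\log m/\log\log m)$~\cite{CFFKO}. Proportionality asks only that each machine find its own outcome no worse than the average of all the outcomes. For this notion, Feldman, Garg, Narayan, and Ponitka~\cite{FGNP} showed that the worst-case loss is exactly $3/2$. Their proof, the only one we know of, follows the execution of an algorithm that swaps and merges bundles of jobs. This suggests the following question:

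\begin{center}
Can a proportional schedule with ratio $3/2$ be written down, and checked, directly?
\end{center}

\subsection{Our Results}

We answer this question with a short proof of the main theorem of~\cite{FGNP}. As in that paper, the construction applies to any starting allocation.

\begin{restatable}[\cite{FGNP}]{theorem}{upperbound}\label{thm:upper}
For every instance and every allocation $B$ of makespan $M$, there is a proportional outcome $(A,p)$ of makespan at most $3M/2$. In particular, some proportional mechanism has approximation ratio $3/2$.
\end{restatable}

Given $B$, the outcome can be computed in polynomial time (Remark~\ref{rem:time}). For completeness we also prove the matching lower bound, using the instance from~\cite{FGNP}.

\begin{restatable}[\cite{FGNP}]{theorem}{lowerbound}\label{thm:lower}
Let $n\ge m\ge 2$ and $\epsilon>0$. No proportional mechanism for $m$ machines and $n$ jobs has approximation ratio $3/2-\epsilon$.
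\end{restatable}

\subsection{Our Techniques}

Proportional payments exist exactly when the total load is at most that of a uniformly random assignment. The Anti-Diagonal Mechanism of~\cite{FGNP} meets this condition by starting from the cheapest anti-diagonal of the matrix $(c_i(B_j))_{i,j}$. It then loops over the machines and applies a conditional swap and a conditional merge in each iteration, visiting every antipodal pair twice. The analysis keeps the cost bound as an invariant and lists the four bundles with which a machine can finish. It rules out an overload by reconstructing what happened during the two visits.

We instead minimize the total cost over \emph{all} involutions of the bundles. This one choice supplies both inequalities that the proof needs. Comparing the minimizer with the anti-diagonals bounds its total cost. Comparing it with the involution in which one pair is dissolved bounds the cost of that pair by $2M$. Each bundle can then be placed by one threshold test, independently of where the other bundles go. There is no swap step, no loop invariant, and no execution history to examine. The rule never even tests the load of a machine that receives two bundles, because minimality already bounds it.

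Several ingredients come from~\cite{FGNP}: the payments, the average over anti-diagonals, and the observation that if two loads sum to at most $2M$ and one exceeds $3M/2$, then the other leaves room for a bundle of cost $M$. Our contribution is the extremal choice and the one-step rule that it permits.

\subsection{Related Works}

\paragraph{Fair Job Scheduling.}
Cohen, Feldman, Fiat, Kaplan, and Olonetsky~\cite{CFFKO} gave an envy-free $O(\log m)$-approximation. They take the bundles of an optimal schedule, compute a cheapest assignment of bundles to distinct machines, and postpone the bundles whose cost exceeds a threshold to later phases. Our construction uses the same pattern of minimizing and then applying a threshold. Because we restrict to involutions, a rejected bundle can simply stay with its owner, and one phase is enough.

\paragraph{Proportionality With Subsidies.}
Wu, Zhang, and Zhou~\cite{WZZ} and Garg, Sharma, and Wu~\cite{GSW} bound the subsidy needed to divide chores proportionally. In their model an agent's share does not depend on the payments. We use the model of~\cite{FGNP}, in which it does.

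\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$.

\subsection{Job Scheduling}

An \emph{instance} is a matrix $c\in\mathbb{R}_{\ge0}^{m\times n}$, and $c_i(S)=\sum_{j\in S}c_{i,j}$ is the cost of $S\subseteq[n]$ on machine $i$. An \emph{allocation} $A=(A_1,\dots,A_m)$ is a partition of $[n]$ into possibly empty bundles. Its \emph{total cost} is $\sum_i c_i(A_i)$ and its \emph{makespan} is $\max_i c_i(A_i)$. The least makespan of any allocation is $\opt(c)$.

\begin{definition}[Outcomes and mechanisms]
An \emph{outcome} $(A,p)$ is an allocation together with payments $p\in\mathbb{R}^m$. A \emph{mechanism} maps each instance to an outcome. It has \emph{approximation ratio} $\beta$ if its makespan is at most $\beta\cdot\opt(c)$ on every instance $c$.
\end{definition}

\subsection{Fairness Notions}

\begin{definition}[Proportionality]
An outcome $(A,p)$ is \emph{proportional} if
\[
c_i(A_i)-p_i\le\frac1m\sum_{j\in[m]}\bigl(c_i(A_j)-p_j\bigr)\qquad\text{for all } i\in[m].
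\]
A mechanism is proportional if all of its outcomes are.
\end{definition}

\section{A Characterization of Fair Allocations}

The following criterion is due to Feldman et al.~\cite[Section 3]{FGNP}, who call it \emph{mean efficiency}. We include its proof.

\begin{lemma}\label{lem:pay}
An allocation $A$ admits payments $p$ that make $(A,p)$ proportional if and only if
\begin{equation}\label{eq:mean}
\sum_{i\in[m]}c_i(A_i)\le\frac1m\sum_{i\in[m]}c_i([n]).
\end{equation}
\end{lemma}

\begin{proof}
Put $d_i=c_i(A_i)-c_i([n])/m$, so that \eqref{eq:mean} reads $\sum_i d_i\le0$. Proportionality says that $d_i\le p_i-\frac1m\sum_j p_j$ for all $i$. Summing over $i$ gives $\sum_i d_i\le 0$. Conversely, if $\sum_i d_i\le0$, then $p=d$ satisfies all of these inequalities.
\end{proof}

\section{Proportional Mechanisms}

\subsection{The Upper Bound}

A \emph{pairing} is a permutation $\pi$ of $[m]$ with $\pi(\pi(j))=j$ for all $j$. Fixed points are allowed.

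\upperbound*

\begin{proof}
Choose a pairing $\pi$ that minimizes $\cost(\pi)=\sum_j c_{\pi(j)}(B_j)$, and define $A$ by the following rule:
\[
\boxed{\ B_j \text{ goes to machine } \pi(j) \text{ if } c_{\pi(j)}(B_j)\le 3M/2, \text{ and otherwise stays on machine } j.\ }
\]
Since $c_j(B_j)\le M$, in either case the cost of $B_j$ on the machine that gets it is at most
\begin{equation}\label{eq:bundle}
\min\bigl\{c_{\pi(j)}(B_j),\ 3M/2\bigr\}.
\end{equation}

\emph{Proportionality.} The $m$ maps $\pi_k(j)\equiv k-j \pmod m$, for $k\in[m]$, are pairings, and between them they send each bundle to each machine exactly once. By \eqref{eq:bundle} and the minimality of $\pi$,
\[
\sum_{i}c_i(A_i)\le\cost(\pi)\le\frac1m\sum_{k}\cost(\pi_k)=\frac1m\sum_{i}c_i([n]),
\]
so Lemma~\ref{lem:pay} provides the payments.

\emph{Makespan.} By \eqref{eq:bundle}, we need only consider a machine $i$ that gets two bundles. These are $B_i$ and $B_j$, where $j=\pi(i)\ne i$. Turning $i$ and $j$ into fixed points gives another pairing, so by minimality
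\begin{equation}\label{eq:pair}
c_i(B_j)+c_j(B_i)\le c_i(B_i)+c_j(B_j).
\end{equation}
The right side is at most $2M$, and $c_j(B_i)>3M/2$ because $B_i$ stayed. Hence $c_i(B_j)<M/2$, and the load of $i$ is $c_i(B_i)+c_i(B_j)<3M/2$.

Taking $B$ to be an optimal allocation of each instance gives the mechanism.
\end{proof}

\begin{remark}[Running time]\label{rem:time}
\normalfont
The proof uses only two properties of $\pi$: that $\cost(\pi)\le\min_k\cost(\pi_k)$, and that every pair satisfies \eqref{eq:pair}. So an implementation need not find the global minimizer. It can take the cheapest $\pi_k$ and dissolve each pair that violates \eqref{eq:pair}, which only lowers the cost. (This shortcut corresponds to the initialization and the swaps in~\cite{FGNP}.) Given $B$, the outcome is then found with $O(mn+m^2)$ arithmetic operations. Lenstra, Shmoys, and Tardos~\cite{LST} compute an allocation of makespan at most $2\cdot\opt(c)$ in polynomial time. Using it as $B$ recovers the polynomial-time proportional $3$-approximation of~\cite{FGNP}.
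\end{remark}

\subsection{The Lower Bound}

\lowerbound*

\begin{proof}
Fix $0<\delta<\min\{\epsilon,1/2\}$. Let the jobs $j>m$ have cost $0$ on every machine, and for $j\le m$ let
\[
c_{i,j}=\begin{cases}3/2-\delta&\text{if } i<j,\\ 1&\text{if } i=j,\\ 1/2&\text{if } i>j.\end{cases}
\]
Placing each job $j\le m$ on machine $j$ gives makespan $1$, and job $m$ costs at least $1$ everywhere. Thus $\opt(c)=1$.

Let $A$ have makespan at most $3/2-\epsilon$. Suppose that some job $j\le m$ is on a machine $i\ne j$, and take the largest such $j$. If $i<j$, then machine $i$ has load at least $3/2-\delta$. If $i>j$, then it also holds job $i$ and has load at least $3/2$. Both are impossible, so every job $j\le m$ is on machine $j$, and $A$ has total cost $m$. But the right side of \eqref{eq:mean} is
\[
\frac1m\left(m+\binom m2(2-\delta)\right)=m-\frac{(m-1)\delta}{2}<m.
\]
By Lemma~\ref{lem:pay}, no payments make $A$ proportional.
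\end{proof}

\section{Conclusion}

The $3/2$ bound rests on two features of pairings. There are enough of them to average to the uniform assignment, and any one pair can be dissolved without disturbing the rest. The argument also explains the constant. With a threshold $T\ge M$ in place of $3M/2$, a machine with one bundle has load at most $T$, and a machine with two has load less than $3M-T$. These bounds meet at $T=3M/2$. It would be interesting to know whether minimizing over another restricted family of exchanges helps with the question, raised in~\cite{FGNP}, of combining approximate envy-freeness with a constant approximation ratio.

\end{document}
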